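\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{Continuous isospectral deformations of unbounded planar membranes\\ with discrete Dirichlet spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a continuous family of pairwise non-congruent, simply connected planar domains whose Dirichlet Laplacians have compact resolvents and exactly the same eigenvalues. The deformation of a bounded part of the domain can be prescribed. The remaining part is an infinite chain of rectangular rooms and thin passages, together with one curved side. An eigenvalue which the deformation would move is held in place by repeated exchanges with the rooms. These exchanges can be made exact because, in a connected domain with a corner of one radian, all eigenvalues simultaneously satisfy Arnold's transversality condition. The domains have infinite area; the rigidity problem for bounded membranes is not settled here.
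\end{abstract}

\section{Introduction}

\subsection{Motivations}

Kac \cite{Kac} asked whether a planar domain is determined by the eigenvalues of its Dirichlet Laplacian. The counterexamples of Gordon, Webb and Wolpert \cite{GWW}, and those in \cite{BCDS}, are pairs of domains assembled in two ways from copies of one tile. They leave open the question of spectral rigidity: can a planar membrane be deformed continuously, other than by rigid motions, so that none of its eigenvalues changes?

For Riemannian metrics in higher dimensions such deformations exist, even on balls \cite{GoWi,Go}. For bounded smooth planar domains the known results point in the opposite direction. Isospectral sets are compact \cite{OPS}, axially symmetric convex domains close to a disk are rigid within that class \cite{DKW}, and ellipses of small eccentricity are determined by their spectra \cite{HeZe}.

The question makes sense for every domain whose Dirichlet spectrum is discrete, and it is classical that such a domain may be unbounded and of infinite area, see \cite{Si}. We show that in this class rigidity fails, already for simply connected domains with piecewise smooth boundary. We know of no earlier non-trivial Dirichlet-isospectral deformation of a planar domain with discrete spectrum.

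The closest earlier constructions prescribe parts of a spectrum by joining rooms through thin passages. For the Neumann Laplacian, finitely many eigenvalues are prescribed in \cite{CdV1}, the essential spectrum in \cite{HSS}, and the essential spectrum together with a bounded part of the discrete one in \cite{HKP}. A Dirichlet domain with embedded eigenvalues is built room by room in \cite{KrLo}. Our difficulty is that every room brings infinitely many eigenvalues, and all of them must eventually be kept constant, exactly and along the whole deformation.

\subsection{Formulation of the spectral problem}\label{s12}

For an open set $\Omega\subset\mathbb R^2$ we consider the problem
\begin{equation}
(\nabla u,\nabla v)_\Omega=\lambda\,(u,v)_\Omega\qquad\forall v\in H^1_0(\Omega),
\end{equation}
where $u\in H^1_0(\Omega)$ and $(\ ,\ )_\Omega$ is the scalar product in $L^2(\Omega)$. Its min-max values are denoted by $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$. The resolvent is compact if and only if $\lambda_n(\Omega)\to+\infty$, and then these numbers form the whole spectrum. A family of open sets is called \emph{continuous} if the function $\operatorname{dist}(\cdot,\mathbb R^2\setminus\Omega)$ depends continuously on the parameters in the uniform norm.

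Let $D_t$, $t\in[0,1]$, be a continuous family of uniformly bounded, simply connected domains such that, for some $\rho_0>0$,
\begin{equation}\label{D}
(-\rho_0,0)\times(-\rho_0,\rho_0)\subset D_t\subset\{x=(x_1,x_2):x_1<0\}.
\end{equation}
We will find a continuous family of simply connected domains $\Omega_t$ and one sequence $\nu_1<\nu_2<\dots\to+\infty$ such that
\begin{equation}\label{goal}
\Omega_t\cap\{x_1<0\}=D_t,\qquad \lambda_n(\Omega_t)=\nu_n\quad\text{for all }n\ge1,\ t\in[0,1].
\end{equation}

\subsection{The exchange mechanism}

Suppose that the eigenvalues up to a level $\Lambda$ are already independent of $t$. To reach the level $2\Lambda$, we choose a fine grid in $(\Lambda,2\Lambda]$ and add one room for each grid point. A small change of the boundary makes the old eigenvalues move by steps, from a grid point to an adjacent one. The grid points which they do not occupy are occupied by first eigenvalues of rooms.

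A step is performed by coupling the domain to the room which occupies the next grid point. The model for this operation is the matrix
\[
\begin{pmatrix} y+\tau & g\\ g & y-\tau\end{pmatrix}.
\]
Along a half-circle $\tau^2+g^2=\mathrm{const}$, $g\ge0$, its eigenvalues are constant, while its diagonal entries change places and the coupling $g$ vanishes at both ends. We will obtain the counterpart of this half-circle as a level line of the distance between two eigenvalues.

\subsection{Outline of the paper}

In Section \ref{s2} we describe the junctions and prove that finitely many of their eigenvalues can be tuned independently. The exchange is constructed in Section \ref{s3}. In Section \ref{s4} we pass from $\Lambda$ to $2\Lambda$ and prove the main result, Theorem \ref{main}. Section \ref{s5} contains two extensions and describes the limits of the method.

\section{Control of finitely many eigenvalues}\label{s2}

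\subsection{The junctions and their parameters}\label{s21}

We fix a point $O$, the disk $\mathbb B$ of radius $2$ centered at $O$, and Cartesian coordinates $(\xi,\zeta)$ with origin $O$. A \emph{profile} is a real function $f\in C_c^\infty(0,1)$, extended by zero, with $|f'|<1/2$. Thus $|f(\xi)|\le\xi/2$ for $\xi\ge0$. Distances between profiles are measured in a norm $\|\cdot\|=\|\cdot\|_{C^\ell}$, where $\ell\ge1$ is arbitrary but stays fixed until Section \ref{s42}. Every path of profiles below takes its values in a finite-dimensional subspace of $C_c^\infty(0,1)$, so that its continuity does not depend on $\ell$.

A \emph{base} is a continuous family $G(t,f)$ of uniformly bounded, simply connected domains, indexed by $t\in[0,1]$ and by the profile $f$, with the following two properties.

(i) Outside $\mathbb B$ the domain does not depend on $f$, and
\begin{equation}\label{corner}
G(t,f)\cap\mathbb B=\{(\xi,\zeta)\in\mathbb B:\ \xi>0,\ f(\xi)<\zeta<\xi\tan1\}.
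\end{equation}
In particular, near $O$ it is a straight sector of opening $1$.

(ii) There are numbers $X,Y$ and $\rho>0$, independent of $t$ and $f$, such that
\[
G(t,f)\cup\overline{\mathbb B}\subset\{x_1<X\},\qquad (X-\rho,X)\times(Y-\rho,Y+\rho)\subset G(t,f).
\]

Let a base and a number $\Lambda>0$ be given. We translate the coordinates $x$ so that $X=Y=0$. For an integer $K\ge0$ we put $h=\pi\sqrt{2/\Lambda}$, $L=(4K+2)h$ and introduce a neck, $K$ rooms and a bent passage:
\begin{align*}
\mathcal N&=[0,1]\times(-\varepsilon,\varepsilon),\\
\mathcal R_i&=(1,1+s_i)\times(c_i-h/2,\,c_i+h/2),\qquad c_i=c+2(i-1)h,\quad i=1,\dots,K,\\
\mathcal P&=\bigl((1,1+\eta)\times(-L,L)\bigr)\cup\bigl((1,1+2h)\times(L-\eta,L)\bigr).
\end{align*}
Here $0\le\varepsilon<\min\{\rho,h/2\}$, $0\le\eta<h/8$, $|c|\le2Kh$ and $h/3<s_i<h$. A change of $c$ slides the row of rooms past the neck. We say that $\mathcal R_i$ \emph{faces the neck} if $c_i=0$.

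A \emph{configuration} is a collection $z=(t,f,\varepsilon,\eta,c,s_1,\dots,s_K)$ of one of three types:
\[
\varepsilon=\eta=0;\qquad\quad \varepsilon>0,\ \eta=0\text{ and a room faces the neck};\qquad\quad \varepsilon>0,\ \eta>0.
\]
For $K=0$ we use only the first type. The corresponding junction is the open set
\begin{equation}\label{junction}
\Omega(z)=G(t,f)\cup\mathcal N\cup\mathcal P\cup\mathcal R_1\cup\dots\cup\mathcal R_K ,
\end{equation}
and we write $\lambda_n(z)=\lambda_n(\Omega(z))$. The family \eqref{junction} is continuous, and each of its members has a connected complement. The junction consists of a \emph{main component}, containing $G(t,f)$, and possibly of some detached rooms. For $\eta>0$ it is a simply connected domain.

The first eigenvalue of a detached room is
\begin{equation}\label{room}
\Lambda/2+\pi^2s_i^{-2}.
\end{equation}
It can be given any value in $(\Lambda,5\Lambda)$. All the other eigenvalues of the room exceed $5\Lambda/2$.

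\subsection{Dependence on the parameters}

Given $\varphi_1,\dots,\varphi_q\in C_c^\infty(0,1)$ and a small vector $p\in\mathbb R^{q+K}$, we denote by $z+p$ the configuration in which $f$ is replaced by $f+\sum_kp_k\varphi_k$ and $s_i$ by $s_i+p_{q+i}$.

We use the following theorem of \v Sver\'ak \cite{Sv}, see also \cite[Ch.~3]{HePi}. Let a continuous family of open sets lie in a disk $B$, and let the number of components of their complements in $\overline B$ be bounded. Then the orthogonal projections of $H^1_0(B)$ onto the subspaces $H^1_0(\Omega)$ depend strongly continuously on the parameters.

\begin{lemma}\label{matrix}
The functions $\lambda_n(z)$ are continuous. Let $\lambda$ be an eigenvalue of $\Omega(z_0)$, and let $u_1,\dots,u_m$ be a real $L^2$-orthonormal basis of its eigenspace. For $(z,p)$ near $(z_0,0)$ there is a real symmetric $m\times m$-matrix $A(z,p)$ whose eigenvalues are the $m$ eigenvalues of $\Omega(z+p)$ close to $\lambda$. It is continuous together with its derivatives in $p$, and
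\begin{equation}\label{Had}
\frac{\partial A_{ab}}{\partial p_k}(z_0,0)=\int_0^1\varphi_k(\xi)\,\partial_\perp u_a\,\partial_\perp u_b\,d\xi,\qquad k=1,\dots,q,
\end{equation}
where $\partial_\perp$ is the outward normal derivative on the side $\zeta=f(\xi)$.
\end{lemma}

\textbf{Proof.} Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. If $\|\varphi'\|_\infty$ is small, the map
\begin{equation}\label{shear}
(\xi,\zeta)\mapsto\bigl(\xi,\ \zeta+\varphi(\xi)\chi(\zeta/\xi)\bigr)
\end{equation}
transforms $G(t,f)$ into $G(t,f+\varphi)$. Its differential differs from the identity by at most $C\|\varphi'\|_\infty$. The length $s_i$ is changed by a horizontal displacement $p_{q+i}\chi_1(x_1)\chi((x_2-c_i)/h)$, where $\chi_1\in C_c^\infty(1+h/8,\,1+2h)$ equals $1$ on $[1+h/4,\,1+h]$. Hence $\Omega(z+p)=\Phi(\Omega(z))$, where $\Phi$ is a diffeomorphism of a large disk $B$, affine in $p$ and continuous in $z$.

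We equip $H^1_0(B)$ with the Dirichlet scalar product. The forms
\[
\mathsf a(u,v)=\int_B(D\Phi^{-\top}\nabla u)\cdot(D\Phi^{-\top}\nabla v)\det D\Phi\,dx,\qquad
\mathsf b(u,v)=\int_Buv\det D\Phi\,dx
\]
define an operator $\mathsf a=I+O(|p|)$ and a compact operator $\mathsf b$. Both are holomorphic for small complex $p$ and norm-continuous in $(z,p)$. Let $P_z$ be the projection onto $H^1_0(\Omega(z))$. For real $p$, the numbers $1/\lambda_n(z+p)$ are the non-zero eigenvalues of
\[
T(z,p)=\bigl(I+P_z(\mathsf a-I)P_z\bigr)^{-1}P_z\,\mathsf b\,P_z .
\]
Since $P_z$ is self-adjoint and strongly continuous and $\mathsf b$ is compact, $T$ is norm-continuous. This proves the first assertion.

Let $\Pi(z,p)$ be the Riesz projection of $T(z,p)$ for a small circle around $1/\lambda$. Let $\mathsf A$ and $\mathsf B$ be the Gram matrices of the vectors $\Pi u_1,\dots,\Pi u_m$ with respect to $\mathsf a$ and $\mathsf b$. The matrix $A=\mathsf B^{-1/2}\mathsf A\mathsf B^{-1/2}$ has the required eigenvalues. It is continuous, and holomorphic in $p$, so that its derivatives in $p$ are continuous by the Cauchy formula.

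At $(z_0,0)$ we have $\mathsf B=I$, $\mathsf A=\lambda I$ and $(\mathsf a-\lambda\mathsf b)(u_a,v)=0$ for all $v\in H^1_0(\Omega(z_0))$. Therefore $\partial_{p_k}A_{ab}=(\partial_{p_k}\mathsf a-\lambda\partial_{p_k}\mathsf b)(u_a,u_b)$. The boundary is smooth on the support of the displacement \eqref{shear}, and integration by parts gives Hadamard's formula \eqref{Had}. $\blacksquare$

\subsection{Transversality at an irrational corner}

The next assertion is a simultaneous form, for several eigenvalues, of the transversality condition of Arnold \cite{Ar}, see \cite{CdV2}. It holds for every domain with our corner, however narrow its passages are.

\begin{proposition}\label{trans}
Let $k_1^2,\dots,k_I^2$ be distinct eigenvalues of the main component of $\Omega(z)$, where $k_i>0$, and let $\{u^i_a\}_a$ be real orthonormal bases of the eigenspaces. Then the map
\[
C_c^\infty(0,1)\ni\varphi\ \mapsto\ \Bigl(\Bigl(\int_0^1\varphi\,\partial_\perp u^i_a\,\partial_\perp u^i_b\,d\xi\Bigr)_{a,b}\Bigr)_{i=1,\dots,I}
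\]
is onto the space of $I$-tuples of real symmetric matrices of the corresponding sizes.
\end{proposition}

\textbf{Proof.} Let symmetric matrices $\alpha^1,\dots,\alpha^I$ annihilate the range. Then
\begin{equation}\label{rel}
\sum_i\sum_{a,b}\alpha^i_{ab}\,\partial_\perp u^i_a\,\partial_\perp u^i_b=0
\end{equation}
on the straight part of the side $\zeta=f(\xi)$ adjacent to $O$. We must show that all $\alpha^i$ vanish.

In polar coordinates $(r,\theta)$ near $O$, an eigenfunction with the eigenvalue $k^2$ has the expansion
\[
u=\sum_{m\ge1}\gamma_m(u)J_{m\pi}(kr)\sin(m\pi\theta),\qquad 0<\theta<1 .
\]
The main component is connected and $u$ is real analytic. Hence the map $u\mapsto(\gamma_m(u))_{m\ge1}$ is injective on each eigenspace.

Choose a small $r_1>0$ such that all $k_ir_1\le1$. The numbers $\gamma_m(u)J_{m\pi}(kr_1)$ are bounded, being Fourier coefficients of $u(r_1,\cdot)$. For $r<r_1$, the sum of the moduli of the terms in the power series of $J_{m\pi}(kr)$ is at most $3(r/r_1)^{m\pi}J_{m\pi}(kr_1)$. Thus we may differentiate in $\theta$, multiply the series and rearrange their terms. The relation \eqref{rel} becomes
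\[
\sum_i\sum_{m,m'}\beta^i_{mm'}J_{m\pi}(k_ir)J_{m'\pi}(k_ir)=0,\qquad
\beta^i_{mm'}=mm'\sum_{a,b}\alpha^i_{ab}\gamma_m(u^i_a)\gamma_{m'}(u^i_b)=\beta^i_{m'm}.
\]
We insert the product formula \cite[\S5.41]{Wa}
\[
J_\mu(w)J_{\mu'}(w)=\sum_{l\ge0}\frac{(-1)^l\,\Gamma(\mu+\mu'+2l+1)\,(w/2)^{\mu+\mu'+2l}}{l!\,\Gamma(\mu+\mu'+l+1)\,\Gamma(\mu+l+1)\,\Gamma(\mu'+l+1)} .
\]
The result is an absolutely convergent series in the powers $r^{n\pi+2l}$, where $n=m+m'$. These exponents have no finite accumulation point and, since $\pi$ is irrational, they are distinct. Hence every coefficient vanishes: for each $n\ge2$,
\begin{equation}\label{hyper}
\sum_i\sum_{m+m'=n}\beta^i_{mm'}k_i^{n\pi}\,\frac{k_i^{2l}}{\Gamma(m\pi+l+1)\Gamma(m'\pi+l+1)}=0,\qquad l=0,1,2,\dots
\end{equation}

We claim that the sequences given by the fraction in \eqref{hyper} are linearly independent for distinct pairs $(k_i,\{m,m'\})$. The argument is the standard one for hypergeometric terms, cf. \cite{Pe}. Each of these sequences $H$ satisfies $H(l+1)=R(l)H(l)$ with
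\[
R(l)=\frac{k_i^2}{(m\pi+l+1)(m'\pi+l+1)} .
\]
If they are dependent, take a shortest relation $H_1+g_2H_2+\dots+g_eH_e=0$, valid for large $l$, with non-zero rational functions $g_j(l)$. Clearly $e\ge2$. Replace $l$ by $l+1$ and eliminate $H_1$. The new relation is shorter, so all its coefficients vanish. In particular,
\[
g_2(l+1)/g_2(l)=R_1(l)/R_2(l).
\]
The left-hand side tends to $1$ at infinity, and in every coset of $\mathbb Z$ in $\mathbb C$ it has as many zeros as poles. The first property shows that $H_1$ and $H_2$ have the same $k_i$. The second shows that their unordered pairs $\{m\pi,m'\pi\}$ agree modulo $\mathbb Z$, and hence coincide. This contradiction proves the claim.

Thus all $\beta^i_{mm'}$ vanish. For fixed $i$ the sequences $(\gamma_m(u^i_a))_m$ are linearly independent, and therefore $\alpha^i=0$. $\blacksquare$

\subsection{Tuning and splitting of eigenvalues}

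We put $S_j=\lambda_1+\dots+\lambda_j$ and, for a finite set $J$ of indices, $S_J=(S_j)_{j\in J}$.

\begin{lemma}\label{tune}
Let $Z$ be a compact set of configurations on which $\lambda_j<\lambda_{j+1}$ for all $j\in J$. If $K>0$, assume also that $\lambda_j<5\Lambda/2$ on $Z$ for $j\in J$. Then, in a neighborhood of the set $\{(z,S_J(z)):z\in Z\}$, there is a continuous map $(z,v)\mapsto z[v]$ into the set of configurations such that
\[
S_J(z[v])=v,\qquad z[S_J(z)]=z .
\]
It changes only the lengths $s_i$ and the profile, the latter by a function from a fixed finite-dimensional space.
\end{lemma}

\textbf{Proof.} Locally, $S_j(z+p)$ for $j\in J$ is a sum of traces of matrices from Lemma \ref{matrix}. Hence it is continuous together with its derivatives in $p$.

Let $z\in Z$. The indices in $J$ divide $\lambda_1,\dots,\lambda_{\max J}$ into groups. We show that the sum over any one group can be changed to first order without changing the other sums. If the group contains an eigenvalue of the main component, this follows from \eqref{Had} and Proposition \ref{trans}. Otherwise it contains the first eigenvalue \eqref{room} of a detached room, and we vary the length of this room; its other eigenvalues belong to no group.

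By compactness, we find $\varphi_1,\dots,\varphi_q$ such that the matrix $\mathcal J(z)=\partial_pS_J(z+p)|_{p=0}$ has rank $|J|$ for all $z$ near $Z$. We solve the equation $S_J(z+\mathcal J(z)^\top w)=v$ for a small $w\in\mathbb R^{|J|}$. Its derivative in $w$ at $w=0$ is the invertible matrix $\mathcal J\mathcal J^\top$. The implicit function theorem with continuous parameters applies uniformly near $Z$ and gives a unique small solution, continuous in $(z,v)$. We set $z[v]=z+\mathcal J(z)^\top w$. $\blacksquare$

The next lemma is a version of the non-crossing rule of von Neumann and Wigner \cite{NeWi}; compare \cite{Te}.

\begin{lemma}\label{split}
Let $M\ge1$, and let a path of configurations with connected junctions be given on a compact interval. By an arbitrarily small continuous change of the profiles, one can achieve that $\lambda_1<\dots<\lambda_{M+1}$ along the path. The change can be made so that

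\emph{(a)} it vanishes at each endpoint where these inequalities already hold;

\emph{(b)} it does not alter $S_j$, for every $j\le M$ such that $\lambda_j<\lambda_{j+1}$ along the original path.
\end{lemma}

\textbf{Proof.} At a point $z_0$ of the path, consider all eigenspaces with eigenvalues not exceeding $\lambda_{M+1}(z_0)$. Combine their matrices from Lemma \ref{matrix} into a block-diagonal matrix $A(z,p)$, varying the profile only. By Proposition \ref{trans}, we can choose $\varphi_1,\dots,\varphi_q$ so that $p\mapsto A(z_0,p)$ is a local diffeomorphism onto the space of symmetric matrices with these blocks.

By the implicit function theorem, $z_0$ has a neighborhood $\mathcal V$ with the following property. Along a path in $\mathcal V$, every sufficiently small continuous change of $A(z,0)$ is produced by a small continuous $p$, and $p=0$ wherever the matrix is unchanged. We take $\mathcal V$ so small that the spectra of the blocks stay separated from each other and from the remaining eigenvalues.

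Among the traceless symmetric matrices of a given size, those with a multiple eigenvalue form a finite union of submanifolds of codimension at least two. By general position, an arbitrarily small traceless change therefore gives each block a simple spectrum along a compact piece of the path. Outside this piece we cut the change off, within $\mathcal V$.

We cover the path by finitely many such pieces and treat them one after another. Each change is taken so small that the simplicity already achieved persists and the remaining pieces stay in their neighborhoods. Near an endpoint as in (a) no change is needed. A sum $S_j$ as in (b) is a sum of traces of blocks in each $\mathcal V$, and so it is preserved. $\blacksquare$

\section{Exchange of an eigenvalue with a room}\label{s3}

\subsection{Preparation of the family}\label{s31}

We say that a base $G$ and a path of profiles $f_t$ are \emph{isospectral up to} $\Lambda$ if the eigenvalues of $G(t,f_t)$ in $(0,\Lambda]$ are simple and form a set independent of $t$. Assume this, and denote these eigenvalues by $\nu_1<\dots<\nu_N$, where $N\ge0$. Let $\kappa>0$ be so small that every function in $C_c^\infty(0,1)$ at a distance at most $\kappa$ from some $f_t$ is a profile.

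Choose $M>N$ such that $\lambda_M(G(t,f_t))>3\Lambda$ for all $t$. We apply Lemma \ref{split} with $K=0$ and change $f_t$ by less than $\kappa/4$. The first $M$ eigenvalues $a_1(t),\dots,a_M(t)$ of the new domains are simple, and
\[
a_n(t)=\nu_n\ \ (n\le N),\qquad a_{N+1}(t)>\Lambda,\qquad a_M(t)>3\Lambda .
\]
Next we apply Lemma \ref{tune} with $J=\{1,\dots,M\}$. It gives $r>0$ and a continuous family of profiles $f(t,y)$, defined for $y\in\mathbb R^M$ with $|y-a(t)|_\infty\le r$, such that
\begin{equation}\label{fty}
\lambda_n\bigl(G(t,f(t,y))\bigr)=y_n,\quad n=1,\dots,M,\qquad \|f(t,y)-f_t\|<\kappa/2 .
\end{equation}
Here $f_t$ is the original profile. We take $r$ so small that, for all $t$,
\begin{equation}\label{r}
r<\Lambda/10,\qquad a_{N+1}(t)>\Lambda+r,\qquad a_{n+1}(t)-a_n(t)>2r\ \ (n<M).
\end{equation}

\subsection{The exchange}

In this subsection $K=1$, $\eta=0$, and the room faces the neck. For $N<n\le M$ we introduce the compact set
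\[
\mathcal Y_n=\{(t,y):\ t\in[0,1],\ |y-a(t)|_\infty\le r/2,\ y_n\le2.1\Lambda\}.
\]
For $(t,y)\in\mathcal Y_n$ and $|\tau|\le r/2$, let $b(t,y,\tau)$ be the configuration with $\varepsilon=0$ whose profile is $f(t,y+\tau e_n)$ and whose room has the first eigenvalue $y_n-\tau$. Here $e_n$ is the $n$th coordinate vector. Such a room exists by \eqref{room} and \eqref{r}. Reversing the sign of $\tau$ interchanges the $n$th eigenvalue of the base and the first eigenvalue of the room.

\begin{proposition}\label{exchange}
There is $\delta_*\in(0,r/2)$ with the following property. If $N<n\le M$, $(t,y)\in\mathcal Y_n$ and $0<\tau_*\le\delta_*$, then $b(t,y,-\tau_*)$ and $b(t,y,\tau_*)$ are joined by a path of configurations along which only $f$, $s_1$ and $\varepsilon$ vary, $\|f-f_t\|<3\kappa/4$, and the eigenvalues in $(0,2\Lambda]$, counted with multiplicity, do not change.
\end{proposition}

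\textbf{Proof.} By compactness, it suffices to find $\delta_*$ for all $(t,y)$ in a neighborhood of a given point $(t_0,y^0)\in\mathcal Y_n$. Let $m$ be the number of entries of $y^0$ which do not exceed $2.2\Lambda$; then $n\le m<M$. The first $m+1$ eigenvalues of $z_0=b(t_0,y^0,0)$ are $y^0_1,\dots,y^0_m$, with $y^0_n$ taken twice, and $\lambda_{m+2}(z_0)>2.2\Lambda$. Put
\[
J=\{1,\dots,m+1\}\setminus\{n\}.
\]
All configurations below are kept in a neighborhood of $z_0$ in which
\begin{equation}\label{nbhd}
\lambda_j<\lambda_{j+1}\ \ (j\in J),\qquad \lambda_{m+1}<5\Lambda/2,\qquad \lambda_{m+2}>2.2\Lambda,\qquad \|f-f_t\|<3\kappa/4 .
\end{equation}
Let $z[v]$ be the map of Lemma \ref{tune} for this $J$ and $Z=\{z_0\}$. For $(t,y,\tau)$ near $(t_0,y^0,0)$, the vector $S_J(b(t,y,\tau))$ depends only on $y$. We denote it by $v(y)$.

We first construct a path which avoids the crossing at $z_0$. Fix a small $\tau_0>0$. For $|\tau|\le\tau_0$, open the neck in $b(t_0,y^0,\tau)$ by setting $\varepsilon=\varepsilon_0(\tau_0^2-\tau^2)$, and then apply the correction $[v(y^0)]$. As $\varepsilon_0\to+0$, this path tends uniformly to $b(t_0,y^0,\cdot)$. Hence, for a small $\varepsilon_0>0$, it satisfies $\lambda_n<\lambda_{n+1}$ when $|\tau|\ge\tau_0/2$. For $|\tau|\le\tau_0/2$ the junctions are connected, and we apply Lemma \ref{split} there, with $m+1$ in place of $M$. We obtain a path $\widehat b$ such that
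\begin{equation}\label{avoid}
S_J(\widehat b(\tau))=v(y^0),\qquad \lambda_n(\widehat b(\tau))<\lambda_{n+1}(\widehat b(\tau)),\qquad|\tau|\le\tau_0 .
\end{equation}
Let $w(\tau)=\widehat b(\tau)-b(t_0,y^0,\tau)$, the difference being taken in the variables $(f,s_1,\varepsilon)$. It vanishes for $\tau=\pm\tau_0$, its last component is non-negative, and it is as small as we wish.

We now fill in the region between the two paths. For $(t,y)$ near $(t_0,y^0)$, we define on the rectangle $|\tau|\le\tau_0$, $0\le\sigma\le1$
\[
z(\tau,\sigma)=\bigl(b(t,y,\tau)+\sigma w(\tau)\bigr)[v(y)],\qquad
\Delta(\tau,\sigma)=(\lambda_{n+1}-\lambda_n)(z(\tau,\sigma)).
\]
The correction is trivial for $\sigma=0$ and for $\tau=\pm\tau_0$, so that
\[
z(\tau,0)=b(t,y,\tau),\qquad \Delta(\tau,0)=2|\tau|,\qquad \Delta(\pm\tau_0,\sigma)=2\tau_0 .
\]
For $(t,y)=(t_0,y^0)$ we have $z(\tau,1)=\widehat b(\tau)$. By \eqref{avoid} and continuity, there are $\delta_*\in(0,\tau_0)$ and a neighborhood of $(t_0,y^0)$ in which $\Delta(\tau,1)>2\delta_*$ for all $\tau$.

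Fix $(t,y)$ in this neighborhood and $\tau_*\in(0,\delta_*]$. Take a fine triangulation of the rectangle in which $(0,0)$ is a vertex and $(\pm\tau_*,0)$ are not. Interpolate $\Delta$ linearly, after changing its values at the interior vertices slightly so that none equals $2\tau_*$. The level set $2\tau_*$ of the interpolant is a compact polygonal one-dimensional manifold whose only boundary points are $(\pm\tau_*,0)$. It therefore contains an arc joining these points. By refining the triangulation, we make $|\Delta-2\tau_*|$ as small as we wish on this arc.

On the arc, the sums $S_j$, $j\in J$, coincide with those of $b(t,y,\tau_*)$, while $S_n$ differs from $S_n(b(t,y,\tau_*))$ by $\tau_*-\Delta/2$. We apply Lemma \ref{tune} again, with the indices $1,\dots,m+1$ and the compact set
\[
Z=\{z(\tau,\sigma):\ \Delta(\tau,\sigma)\ge\tau_*\},
\]
which does not depend on the triangulation. For a sufficiently fine triangulation, it corrects the path so that the first $m+1$ eigenvalues are exactly those of $b(t,y,\tau_*)$. The endpoints are not moved, and \eqref{nbhd} persists. In particular, all further eigenvalues stay above $2\Lambda$. $\blacksquare$

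\section{Construction of the deformation}\label{s4}

\subsection{Doubling the isospectral range}

The number $\delta_*$ was found before any grid was chosen. This allows us to use a grid of mesh $\delta_*$, however many rooms it requires.

\begin{proposition}\label{step}
Let $G$ and $f_t$ be isospectral up to $\Lambda$, with the eigenvalues $\nu_1,\dots,\nu_N$, and let $\kappa>0$. There is $\delta>0$ with the following property. Let the points
\[
\Lambda<\nu_{N+1}<\dots<\nu_{N'}=2\Lambda
\]
divide $[\Lambda,2\Lambda]$ into intervals of length at most $\delta$, and put $K=N'-N$. Then there are $\eta>0$, continuous functions $\varepsilon(t)>0$, $c(t)$, $s_i(t)$ and a path of profiles $\widetilde f_t$ with $\|\widetilde f_t-f_t\|<\kappa$, such that
\begin{equation}\label{newbase}
\widetilde G(t,f)=\Omega\bigl(t,f,\varepsilon(t),\eta,c(t),s_1(t),\dots,s_K(t)\bigr)
\end{equation}
is a base, and $\widetilde G$ and $\widetilde f_t$ are isospectral up to $2\Lambda$, with the eigenvalues $\nu_1,\dots,\nu_{N'}$.
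\end{proposition}

\textbf{Proof.} We diminish $\kappa$ if necessary, use the notation of Section \ref{s3}, and take $\delta=\min\{\delta_*,r/4\}$. The \emph{grid} consists of $\nu_{N+1},\dots,\nu_{N'}$ and of the points $2\Lambda+i\delta$, $i\ge1$.

A \emph{state} is a configuration with $\varepsilon=\eta=0$ and profile $f(t,y)$, subject to the following conditions. First, $|y-a(t)|_\infty\le r/2$, $y_n=\nu_n$ for $n\le N$, and $y_n$ is a grid point for $n>N$. Second, each grid point in $(\Lambda,2\Lambda]$ which is not an entry of $y$ is the first eigenvalue of exactly one room. Third, the remaining rooms are \emph{idle}, that is, their first eigenvalues exceed $2\Lambda$.

By \eqref{r}, the entries of $y$ are distinct. Thus there are as many idle rooms as entries of $y$ in $(\Lambda,2\Lambda]$, and every state has the property
\begin{equation}\label{exact}
\lambda_n=\nu_n\quad(n=1,\dots,N'),\qquad\lambda_{N'+1}>2\Lambda .
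\end{equation}

Suppose that $y'$ is obtained from $y$ by moving one entry $y_n$, $n>N$, to an adjacent grid point $y_n'$, and that $|y'-a(t)|_\infty\le r/2$. We claim that a state with the data $(t,y)$ can be joined to a state with the data $(t,y')$ by a path on which $t$ is constant, $\eta=0$ and \eqref{exact} holds.

If both $y_n$ and $y_n'$ exceed $2\Lambda$, we simply move this entry in $f(t,y)$. Otherwise we need a room with the first eigenvalue $y_n'$. If $y_n'\le2\Lambda$, there is one, since $y_n'$ is not an entry of $y$. If $y_n'>2\Lambda$, then $y_n=2\Lambda$. Hence there is an idle room, and we bring its first eigenvalue to $y_n'$ through values above $2\Lambda$. In both cases we slide the row until the selected room faces the neck. We then apply Proposition \ref{exchange} at the point $(t,(y+y')/2)\in\mathcal Y_n$, with $\tau_*=|y_n-y_n'|/2$. The other rooms stay detached and unchanged. At the end the profile is $f(t,y')$ and the selected room has the first eigenvalue $y_n$. This is a state, and the claim is proved.

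Choose $0=t_0<t_1<\dots<t_Q=1$ so that every $a_n$ oscillates by at most $r/4$ on each $[t_{i-1},t_i]$. Define $y^i$ by taking $y^i_n=\nu_n$ for $n\le N$, and a grid point within $\delta$ of $a_n(t_i)$ for $n>N$. Then $|y^i-a(t)|_\infty\le r/2$ on $[t_{i-1},t_i]$.

We start from a state with the data $(0,y^1)$. While $t$ runs through $[t_{i-1},t_i]$, we use the profile $f(t,y^i)$ and keep the rooms fixed. At $t=t_i$, $i<Q$, both $y^i$ and $y^{i+1}$ lie in the cube $|y-a(t_i)|_\infty\le r/2$, and we pass from one to the other by finitely many of the moves just described. The result is a path $z(\vartheta)$, $\vartheta\in[0,1]$, on which \eqref{exact} holds and $\eta=0$. Its component $t(\vartheta)$ is non-decreasing and runs from $0$ to $1$.

It remains to connect the junctions and to make $t$ the parameter. We give $\eta$ a small positive value and make the replacements
\[
\varepsilon(\vartheta)\mapsto\varepsilon(\vartheta)+\eta,\qquad t(\vartheta)\mapsto(1-\eta)t(\vartheta)+\eta\vartheta,
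\]
leaving the other components unchanged. As $\eta\to+0$, the new path tends uniformly to the old one. We apply Lemma \ref{tune} with $Z=z([0,1])$ and $J=\{1,\dots,N'\}$. For a small $\eta$, it restores \eqref{exact} along the new path and changes the profiles by less than $\kappa/4$.

The component $t$ is now a homeomorphism of $[0,1]$, and we take it as the parameter. This defines the functions in \eqref{newbase} and $\widetilde f_t$. Along the old path we had $\|f-f_t\|<3\kappa/4$, so that $\|\widetilde f_t-f_t\|<\kappa$ for a small $\eta$. The domains \eqref{newbase} are simply connected and inherit property (i) of a base. They have property (ii) at the end of the passage $\mathcal P$, with $X=1+2h$, $Y=L-\eta/2$ and $\rho=\eta/2$. $\blacksquare$

\subsection{Theorem on isospectral deformations}\label{s42}

\begin{theorem}\label{main}
For every family $D_t$ as in Section \ref{s12}, there is a continuous family of simply connected domains $\Omega_t\subset\mathbb R^2$, $t\in[0,1]$, of infinite area, with the following properties.

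\emph{(a)} $\Omega_t\cap\{x_1<0\}=D_t$. In the half-plane $x_1>0$, the boundary of $\Omega_t$ consists of one $C^\infty$ arc and a locally finite family of straight segments.

\emph{(b)} The Dirichlet Laplacian in $\Omega_t$ has a compact resolvent. All its eigenvalues are simple and independent of $t$.

In particular, there is a continuous family of pairwise non-congruent, simply connected planar domains with piecewise smooth boundaries and the same discrete Dirichlet spectrum.
\end{theorem}

\textbf{Proof.} We attach to $D_t$, along the segment $\{0\}\times(-\rho_0/2,\rho_0/2)$, a fixed simple polygon lying in a strip $0<x_1<X$ and touching the axis $x_1=0$ only along this side. We choose it with the following properties. All its interior angles are at least $1$. Its intersection with a disk $\mathbb B$ of radius $2$, whose closure lies in the strip, is a sector of opening $1$ with vertex at the center. It contains a rectangle adjacent to the line $x_1=X$. Replacing the sector by the set \eqref{corner}, we obtain a base $G_0$.

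Put $f^0_t=0$ and fix $\Lambda_0$ with $0<\Lambda_0<\min_t\lambda_1(G_0(t,0))$. Then $G_0$ and $f^0_t$ are isospectral up to $\Lambda_0$, with $N=0$. For $j=0,1,2,\dots$ we apply Proposition \ref{step} with
\[
\Lambda=\Lambda_j=2^j\Lambda_0,\qquad \ell=j+1,\qquad\kappa=2^{-j-3},
\]
and with a grid of mesh at most $\min\{\delta,1\}$. We obtain bases $G_j$, paths $f^j_t$ and a sequence $\nu_1<\nu_2<\dots\to+\infty$ such that
\begin{gather}
G_j(t,f)\subset G_{j+1}(t,f),\qquad\|f^{j+1}_t-f^j_t\|_{C^{j+1}}<2^{-j-3},\label{conv}\\
\lambda_n(G_j(t,f^j_t))=\nu_n\quad\text{whenever }\nu_n\le\Lambda_j .\label{fixed}
\end{gather}

By \eqref{conv}, $f^j_t$ converges in $C^\infty$, uniformly in $t$, to a function $f^\infty_t$. This function vanishes outside $(0,1)$, and its derivative is at most $1/4$ in modulus. Formula \eqref{corner} still makes sense for it, and we define
\[
\Omega_t=\bigcup_{j\ge0}G_j(t,f^\infty_t).
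\]
This is an increasing union of simply connected domains, and hence it is simply connected. Each step adds a polygon to the right of the preceding base and advances by more than $1$ in $x_1$. This proves (a). The step with index $j$ adds at least $\Lambda_j$ rooms, each of area at least $2\pi^2/(3\Lambda_j)$, so that the area of $\Omega_t$ is infinite.

For $j\ge1$, the neck, the passage and the rooms added at the step with index $j$ have widths $O(2^{-j/2})$. Adding them changes the distance to the complement by $O(2^{-j/2})$, uniformly in $x$ and $t$. Thus the continuity of the families $G_j(t,f^j_t)$ passes to $\Omega_t$.

The map \eqref{shear} with $\varphi=f^\infty_t-f^j_t$ transforms $G_j(t,f^j_t)$ into $G_j(t,f^\infty_t)$, and its bi-Lipschitz constants tend to $1$ as $j\to+\infty$. By the min-max principle and \eqref{fixed},
\[
\lim_{j\to+\infty}\lambda_n(G_j(t,f^\infty_t))=\nu_n\qquad\text{for every }n .
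\]
On the other hand, $C_c^\infty(\Omega_t)$ is dense in $H^1_0(\Omega_t)$, and each of its finite-dimensional subspaces lies in some $H^1_0(G_j(t,f^\infty_t))$. Hence the same limit equals $\lambda_n(\Omega_t)$. This proves \eqref{goal}. Since $\nu_n\to+\infty$, assertion (b) follows.

Finally, let $D_t$ be triangles satisfying \eqref{D} whose smallest angle is less than $1$ and strictly increases with $t$. All the other corners of $\Omega_t$ which are not corners of $D_t$ have angles at least $1$. Hence the smallest interior angle of $\Omega_t$ equals that of $D_t$, and no two of the domains $\Omega_t$ are congruent. $\blacksquare$

\section{Final remarks}\label{s5}

\subsection{Other topologies and dimensions}

Simple connectivity of $D_t$ entered the spectral arguments only through \v Sver\'ak's theorem, which allows a bounded number of holes. The construction therefore applies to a fixed polygonal domain $D$ with holes satisfying \eqref{D}, and it creates no new holes. It can be carried out for finitely many initial domains at once: we take a common $\Lambda_0$ and, at each step, a common grid finer than all the numbers $\delta$. The resulting domains have the same spectrum. Thus a discrete Dirichlet spectrum does not determine the number of holes of an unbounded planar domain.

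By separation of variables, the products $\Omega_t\times(0,1)^{d-2}$ form an isospectral family with compact resolvents in every dimension $d\ge3$.

\subsection{Bounded membranes}

Our proof gives no lower bound for $\delta$ in Proposition \ref{step}, and hence no upper bound for the growth of the counting function of the sequence $\nu_n$. To keep the area finite, one would need to use only $o(\Lambda)$ rooms in passing from $\Lambda$ to $2\Lambda$. The grid would then be much coarser than the spectrum of the base, and Proposition \ref{exchange} would not apply. Whether a bounded planar domain, or one of finite area, admits a non-trivial Dirichlet-isospectral deformation is therefore left open.

\end{document}
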